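\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\AG}{\mathrm{AG}}
\newcommand{\ff}{\mathbb{F}}

\title{Unavoidable intersections of size $3\cdot 2^{k-\ell}$ in $\AG(n,2)$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kovács and Nagy proved that for almost all $m\le 2^{n-\ell+1}$, every set of $m$ points in $\AG(n,2)$ meets some $k$-dimensional affine subspace in exactly $3\cdot 2^{k-\ell}$ points. We give a one-page proof which uses only the pigeonhole principle and Chebyshev's inequality. It also shows that every exceptional size $m$ is close to zero or to a power of $2$.
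\end{abstract}

\section{Introduction}

This paper is about the intersection sizes that a point set of $\AG(n,2)=\ff_2^n$ must have with affine subspaces merely because of its cardinality. A \textit{$k$-flat} is an affine subspace of dimension $k$. Given $S\subseteq \ff_2^n$, a $k$-flat $H$ with $|S\cap H|=t$ is a \textit{$[k,t]$-flat induced by $S$}. We write $[n,m]\to[k,t]$ when all $m$-element subsets of $\ff_2^n$ induce a $[k,t]$-flat.

Kovács and Nagy \cite{KN} introduced this relation, modelling it on a problem of Erdős, Füredi, Rothschild and T.~Sós \cite{EFRS} about the number of edges in induced subgraphs. They conjectured that for fixed $k$ and $0\le t\le 2^k$, the relation holds for almost all $m$. Sets avoiding $[k,1]$-flats were later constructed from linear codes \cite{Kov} and from independent sets of graphs \cite{KN2}. The frequency of a given intersection size has been studied in \cite{CXZ,NW,Xu}.

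\subsection{Our main results}

\begin{definition}[\cite{KN}]
The \textit{spectrum} $Sp(n;k,t)$ consists of the integers $m\in[0,2^n]$ with $[n,m]\to[k,t]$. Its \textit{density} is $\rho(n;k,t)=|Sp(n;k,t)|/2^n$.
\end{definition}

Our aim is a simple proof of the following theorem, the most involved result of \cite{KN}.

\begin{theorem}[Kovács and Nagy {\cite[Theorem 1.10]{KN}}]\label{thm:KN}
Fix integers $2\le \ell\le k-1$. Among the integers $m\in[0,2^{n-\ell+1}]$, the proportion of those satisfying $[n,m]\to[k,3\cdot 2^{k-\ell}]$ tends to $1$ as $n\to\infty$. In particular, $\liminf_{n\to\infty}\rho(n;k,3\cdot 2^{k-\ell})\ge 2^{1-\ell}$.
\end{theorem}

The original proof, which is the only one we know of, shows that $S$ induces many $[2,3]$-flats by bounding its additive energy. That bound comes from estimates on cuts in disjoint unions of hypercubes, which rest on Hart's edge-isoperimetric theorem \cite{Hart} and on an identity for the Takagi function. The $[2,3]$-flats are then assembled by a version of Szemerédi's cube lemma (see also \cite{BQ}).

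None of these tools is needed here, because we never count $[2,3]$-flats. Instead, we pass from a set without $[k,2t]$-flats to a large flat which contains no $[k-1,t]$-flat and in which the set has almost the same density. Repeating this leads to the case $k=\ell$, which is immediate. The argument also locates the exceptional sizes.

\begin{theorem}\label{thm:main}
Fix integers $2\le \ell\le k$, put $\gamma=\ell!/k!$, and let $n$ be sufficiently large. Suppose that $S\subseteq\ff_2^n$ induces no $[k,3\cdot 2^{k-\ell}]$-flat, and that $\ell=2$ or $|S|\le 2^{n-\ell+1}$. Then $|S|$ differs by at most $4k\cdot 2^{n(1-\gamma/2)}$ from one of the numbers $0,1,2,4,\dots,2^n$.
\end{theorem}

For $\ell=2$ there is no restriction on $|S|$, and we obtain two families of cases of the conjecture.

\begin{corollary}\label{cor:quarter}
If $k\ge 2$ and $t\in\{2^{k-2},\,3\cdot 2^{k-2}\}$, then $\lim_{n\to\infty}\rho(n;k,t)=1$.
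\end{corollary}

For $k\ge3$ these cases are listed as open in \cite{Kov}, although the method of \cite{KN} could also reach them.

The individual ingredients of our proof are not new. The description of sets without $[2,3]$-flats and the merging of parallel flats both occur in \cite{KN}. So does the restriction to a hyperplane of nearly the same density, in the determination of $Sp(n;3,4)$. Sampling a random subspace is a standard device (see e.g.\ \cite{Gij}), and so is the variance bound for a random flat (see e.g.\ \cite{Lund,NW}). Our contribution is their combination in Lemma~\ref{lem:halving}. The proof is self-contained.

Section~\ref{sec:prelim} fixes the notation and settles the case $k=\ell$. Section~\ref{sec:proof} contains the reduction step and the proofs of the results above. We close with some remarks in Section~\ref{sec:remarks}.

\section{Preliminaries, the case $k=\ell$}\label{sec:prelim}

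Once $S$ is given, $\sigma(F)=|S\cap F|/|F|$ denotes its \textit{density} in a flat $F$. A $d$-flat is a copy of $\AG(d,2)$, so our lemmas may be applied to $S\cap F$ inside any flat $F$. Two flats are \textit{parallel} if they are translates of each other. Over $\ff_2$, the union of two distinct parallel $j$-flats is a $(j+1)$-flat.

\begin{lemma}\label{lem:base}
Let $\ell\ge2$, and let $S\subseteq\ff_2^d$ be nonempty and not a flat. If $\ell=2$ or $|S|\le 2^{d-\ell+1}$, then $S$ induces an $[\ell,3]$-flat.
\end{lemma}

\begin{proof}
As $S$ is not a flat, there are $x,y,z\in S$ with $x+y+z\notin S$. These points are necessarily distinct, so $\{x,y,z,x+y+z\}$ is a $[2,3]$-flat.

Suppose that $H$ is a $[j,3]$-flat with $2\le j<\ell$. Its other $2^{d-j}-1$ translates contain $|S|-3\le 2^{d-j}-3$ points of $S$ in total, so one of them misses $S$. Together with $H$ it forms a $[j+1,3]$-flat. Repeat this until the dimension is $\ell$.
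\end{proof}

\section{Finding $[k,3\cdot 2^{k-\ell}]$-flats when $|S|$ is far from the powers of $2$}\label{sec:proof}

\subsection{Halving the forbidden intersection size}

\begin{lemma}\label{lem:halving}
Let $k,d\ge1$, $t\ge 0$ and $n>kd$ be integers. If $S\subseteq\ff_2^n$ induces no $[k,2t]$-flat, then there is a $d$-flat $F$ which contains no $[k-1,t]$-flat and satisfies
$$|\sigma(F)-\sigma(\ff_2^n)|<2^{1-d/2}.$$
\end{lemma}

\begin{proof}
Choose a $d$-flat $F$ uniformly at random. We show that the first requirement fails with probability at most $1/2$, and the second with probability at most $1/4$.

No two distinct $[k-1,t]$-flats are parallel, since their union would be a $[k,2t]$-flat. Fix a $d$-dimensional linear subspace $V$. It has at most $2^{d(k-1)}$ linear subspaces of dimension $k-1$, and each of these has at most one translate that is a $[k-1,t]$-flat. Hence at most $2^{d(k-1)}$ of the $2^{n-d}\ge 2\cdot 2^{d(k-1)}$ cosets of $V$ contain a $[k-1,t]$-flat. This holds for every $V$, which gives the first bound.

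A given point lies in $F$ with probability $p=2^{d-n}$, and two distinct points both do so with probability $p\cdot\frac{2^d-1}{2^n-1}\le p^2$. Thus $|S\cap F|$ is a sum of $|S|$ indicators with nonpositive covariances, and its variance is at most $p|S|\le 2^d$. So $\sigma(F)$ has mean $\sigma(\ff_2^n)$ and variance at most $2^{-d}$. Chebyshev's inequality gives the second bound.
\end{proof}

\subsection{Proof of Theorems \ref{thm:KN} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $n_k=n$ and $n_{j-1}=\lceil n_j/j\rceil-1$ for $j=k,k-1,\dots,\ell+1$. Then $n_j>jn_{j-1}$, and downward induction gives $n_j\ge \frac{j!}{k!}n-2$. In particular, $n_j\ge\gamma n-2\ge1$ for all $\ell\le j\le k$.

Applying Lemma~\ref{lem:halving} $k-\ell$ times, we obtain flats
$$\ff_2^n=F_k\supseteq F_{k-1}\supseteq\dots\supseteq F_\ell$$
such that $F_j$ has dimension $n_j$ and contains no $[j,3\cdot 2^{j-\ell}]$-flat. Each step changes the density of $S$ by less than $4\cdot 2^{-\gamma n/2}$. Therefore the number $m'=2^n\sigma(F_\ell)$ satisfies
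$$\bigl|\,|S|-m'\,\bigr|\le 4k\cdot 2^{n(1-\gamma/2)}.$$

Since $F_\ell$ contains no $[\ell,3]$-flat, Lemma~\ref{lem:base} leaves two possibilities. The first is that $S\cap F_\ell$ is empty or a flat, and then $m'\in\{0,1,2,4,\dots,2^n\}$. The second is that $\ell\ge3$ and $\sigma(F_\ell)>2^{1-\ell}$. Then $|S|\le 2^{n-\ell+1}<m'$, so $|S|$ is even closer to $2^{n-\ell+1}$ than to $m'$. In both cases we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KN} and Corollary \ref{cor:quarter}]
By Theorem~\ref{thm:main}, at most
$$(n+2)\left(8k\cdot 2^{n(1-\gamma/2)}+1\right)=o(2^n)$$
integers $m\in[0,2^{n-\ell+1}]$ are missing from $Sp(n;k,3\cdot 2^{k-\ell})$. This proves Theorem~\ref{thm:KN}. For $\ell=2$ the same count applies to all of $[0,2^n]$, which proves the corollary for $t=3\cdot2^{k-2}$. Replacing $S$ by its complement gives the case $t=2^{k-2}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

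The proofs above are complete, and nothing in this section is needed for them.

The exceptional intervals in Theorem~\ref{thm:main} must in general be exponentially long, as a construction of \cite{KN} shows. By \cite[Theorem 1.6]{KN}, there is a set $E\subseteq\ff_2^n$ of size $\Omega(2^{n/(k+1)})$ meeting every $k$-flat in at most $k+1$ points. If $2^{k-\ell}>k+1$, then the union of a flat and any subset of $E$ induces no $[k,3\cdot 2^{k-\ell}]$-flat. Indeed, each of its intersection sizes exceeds $0$ or a power of $2$ by at most $k+1$.

The density bound in Theorem~\ref{thm:KN} is written in \cite{KN} without a limit. It has to be read asymptotically, since for $n=k$ the spectrum has a single element. With a little more work one can show that $\rho(n;k,3\cdot2^{k-\ell})>2^{1-\ell}$ does hold for all large $n$.

\begin{proposition}
For fixed $2\le\ell\le k$ we have $\liminf_{n\to\infty}\rho(n;k,3\cdot2^{k-\ell})\ge 2^{1-\ell}+4^{-\ell}$.
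\end{proposition}

\begin{proof}
Let $\beta=2^{1-\ell}+4^{-\ell}$. It suffices to prove Lemma~\ref{lem:base} under the weaker size condition $|S|\le\beta 2^d$. The proof of Theorem~\ref{thm:main} then works for $|S|\le\beta2^n$, with $\beta 2^n$ added to the list $0,1,2,4,\dots,2^n$.

So let $\ell\ge3$, and suppose that $S\subseteq\ff_2^d$ has density $\alpha\in(2^{1-\ell},\beta]$, is not a flat, and induces no $[\ell,3]$-flat. Then $S$ is a union of at least two cosets of the subspace $P=\{v:S+v=S\}$, so $|P|\le|S|/2$.

Let $v\notin P$ be such that $S\cap(S+v)\ne\emptyset$. There are $x,z\in S$ with $x+v\in S$ and $z+v\notin S$. As $\alpha\le2^{2-\ell}$, the proof of Lemma~\ref{lem:base} extends the $[2,3]$-flat $\{x,x+v,z,z+v\}$ to an $[\ell-1,3]$-flat $H$. All $2^{d-\ell+1}$ translates of $H$ meet $S$, since otherwise we would get an $[\ell,3]$-flat. They are invariant under adding $v$, so a translate with $c$ points of $S$ contains at most $2(c-1)$ points of $S\cap(S+v)$. Hence $|S\cap(S+v)|\le2(\alpha-2^{1-\ell})2^d$ for every $v\notin P$, and
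$$\alpha^2=4^{-d}\sum_{v\in\ff_2^d}|S\cap(S+v)|\le\frac{\alpha^2}{2}+2(\alpha-2^{1-\ell}).$$
This gives $\alpha-2^{1-\ell}\ge\alpha^2/4>4^{-\ell}$, a contradiction.
\end{proof}

The method applies to powers of $2$ as well. Starting the proof of Lemma~\ref{lem:base} from a single point, we see that every $S\subseteq\ff_2^d$ with $0<|S|<2^{d-\ell+1}$ induces an $[\ell,1]$-flat. The same descent then yields $\liminf_{n\to\infty}\rho(n;k,2^{k-\ell})\ge2^{1-\ell}$ for $k>\ell\ge1$. This is the density statement of \cite[Theorem 1.8]{KN}, though the interval of forcing sizes found there reaches further down than ours. On the other hand, Lemma~\ref{lem:halving} says nothing about odd intersection sizes, and we leave the conjecture of Kovács and Nagy open already for $(k,t)=(3,1)$.

\end{document}
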